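\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Monochromatic Sums of Dilates of an Infinite Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every finite colouring of the natural numbers there are $m\in\N$ and an infinite set $B\subseteq\N$ such that the full sumset
\[ B+mB=\{a+mb : a,b\in B\} \]
is monochromatic. This was known for two colours and was open for three or more. The same holds for $B+m_2B+\cdots+m_dB$, for any $d$, with multipliers bounded in terms of $d$ and the number of colours. We also determine exactly which congruence conditions can be imposed on the multipliers. The main step is a theorem that lifts finite partition regular patterns to infinite sumsets.
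\end{abstract}

\section{Introduction}
In 1974, Owings \cite{Ow} asked whether every $2$-colouring of $\N$ has a monochromatic set $B+B$ with $B$ infinite. Hindman \cite{Hi79} showed that three colours suffice to avoid such sets. The original question was answered affirmatively only recently, by Huang, Lian, Shao, Xiao, Xu and Zhang \cite{HLSXXZ}, who also showed that its threefold version fails for two colours.

\paragraph{}
With more colours the pattern must be given some freedom, and the simplest way to do this is to dilate one summand. Call $m\in\N$ \emph{good} for a colouring if $B+mB$ is monochromatic for some infinite $B\subseteq\N$. No fixed $m$ is always good: Hindman \cite{Hi79} showed that $m\ge 2$ is not good for the colouring of $n$ by the parity of $\lfloor\log_m n\rfloor$. Kra, Moreira, Richter and Robertson \cite{KMRRproblems} asked whether each finite colouring has a modulus $q$ such that all $m$ coprime to $q$ are good. Li and Su \cite[Section 9]{LS} showed that this is false, and that an $r$-colouring can exclude a set of multipliers of logarithmic density $1-2/r$. They left open, for $r\geq 3$, whether every $r$-colouring has even one good multiplier. Here we show that it does, and we prove the corresponding statement for any number of summands.

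\paragraph{}
It matters that $a$ and $b$ are unrestricted in $B+mB$. Ramsey's theorem already makes $\{a+mb: a,b\in B,\ a<b\}$ monochromatic. Moreover, a translate of such a set lies in every set of positive upper density, by work of Kra, Moreira, Richter and Robertson \cite{KMRRbbt} for $m=1$ and of Kousek \cite{Ko} in general. The full sumset, however, contains $ma+b$, $a+mb$ and $b+mb$. When $a$ is fixed and $b$ is large, these numbers lie near $b$, $mb$ and $(m+1)b$, where the colouring may behave in three unrelated ways.

\paragraph{}
We write $\N=\{1,2,\ldots\}$ and $[r]=\{1,\ldots,r\}$. An $r$-\emph{colouring} is a function $f:\N\to[r]$. A collection $\mathcal A$ of non-empty subsets of $\N$ is \emph{partition regular} if every finite colouring is constant on some member of $\mathcal A$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
For all $d\geq 2$ and $r\in\N$ there is $M\in\N$ with the following property. For every $r$-colouring of $\N$ there are integers $1<m_2<\cdots<m_d\leq M$ and an infinite set $B\subseteq\N$ such that
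\[ B+m_2B+\cdots+m_dB=\{b_1+m_2b_2+\cdots+m_db_d : b_1,\ldots,b_d\in B\} \]
is monochromatic.
\end{theorem}

The case $d=2$ answers the question above. For $d\geq3$ the result appears to be new even for two colours. We can also say in which residue classes the multipliers may be sought.

\begin{theorem}\label{thm:classes}
Let $d\geq2$, $Q\in\N$ and $a_2,\ldots,a_d\in\Z$. The collection of sets $B+m_2B+\cdots+m_dB$, where $B\subseteq\N$ is infinite and the $m_i\in\N$ satisfy $m_i\equiv a_i\pmod Q$, is partition regular if and only if $Q$ divides each of $a_2,\ldots,a_d$.
\end{theorem}

Thus, for instance, every finite colouring has infinitely many good even multipliers, while some finite colouring has no good odd multiplier.

\paragraph{}
The ``only if'' direction comes from the three scales mentioned above. A colouring that depends on the fractional part of $\tau\log n$ detects the ratios between these scales. By letting $\tau$ change slowly, we can make it detect any prescribed homomorphism from $(\N,\cdot)$ to a finite abelian group.

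\paragraph{}
The positive results come from a lifting theorem. Say that a finite set $A\subseteq\N$ has \emph{distinct ratios} if the numbers $p/k$, taken over ordered pairs of distinct $p,k\in A$, are all different. For an infinite set $B\subseteq\N$, let $\Sigma(A,B)$ be the set of all numbers
\[ k_1b_1+k_2(b_2-b_1)+\cdots+k_t(b_t-b_{t-1}), \]
where $t\in\N$, the elements $b_1<\cdots<b_t$ lie in $B$, the coefficients $k_1,\ldots,k_t$ lie in $A$, and $k_1=\max A$. For example, $\Sigma(\{1,m,m+1\},B)$ contains $B+mB$. If $\mathcal A$ is a partition regular collection of finite sets, then by compactness there is a least integer $P(\mathcal A;r)$ such that every $r$-colouring of $[P(\mathcal A;r)]$ contains a monochromatic member of $\mathcal A$.

\begin{theorem}\label{thm:lift}
Let $\mathcal A$ be a partition regular collection of finite sets, each with distinct ratios. For every $r$-colouring of $\N$ there are $A\in\mathcal A$, with $\max A\leq P(\mathcal A;r)$, and an infinite set $B\subseteq\N$ such that $\Sigma(A,B)$ is monochromatic.
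\end{theorem}

The plan of the proof is taken from Sahasrabudhe \cite{Sa}, who lifted arbitrary partition regular patterns to exponential ones. His method is to form limits of the colouring along dilated sequences, to colour each dilation factor by what is seen along its sequence, and to apply the partition regularity of $\mathcal A$ to this auxiliary colouring. Since $P(\mathcal A;r)$ is known in advance, one progression can be prepared that serves every member of $\mathcal A$ which might result.

\paragraph{}
We carry out this plan with random limit colourings. The selection of the elements of $B$ one at a time, keeping a certain measure positive by means of nilsystems and Szemer\'edi's theorem, follows the approach of Kra, Moreira, Richter and Robertson \cite{KMRRbbt,KMRRsums}. The new ingredient is Lemma~\ref{lem:array}, which allows limit colourings from different scales to be compared at a common point.

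\paragraph{}
Section~\ref{sec:prelim} collects the ergodic theory that we use. We prove Theorem~\ref{thm:lift} in Section~\ref{sec:lift}, and deduce Theorems~\ref{thm:main} and~\ref{thm:classes} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

A \emph{nilsystem} is a space $G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup, together with translation by an element $u\in G$. A \emph{basic nilsequence} is a sequence $n\mapsto H(u^nz)$ on $\Z$, where $z\in G/\Gamma$ and $H$ is a continuous real function. Finite products of nilsystems are nilsystems, so the basic nilsequences form an algebra. It contains all periodic sequences. We need three standard properties.

\begin{fact}\label{fact:nil}
\begin{enumerate}
\item Every orbit closure in a nilsystem is minimal and uniquely ergodic.
\item If $g$ is a basic nilsequence and $e_0,\ldots,e_t\in\Z$, then the average of $\prod_i g(\alpha+e_in)$ over $(\alpha,n)\in[N]\times[N']$ converges as $\min(N,N')\to\infty$.
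\item If $g$ is a basic nilsequence, $k\in\N$ and $h\in\Z$, then $g(kn+h)$ is a basic nilsequence. So is the sequence equal to $g(n/k)$ when $k\mid n$ and to $0$ otherwise.
\end{enumerate}
\end{fact}

For the first two parts see \cite{Le05a,Le05b}. For the last assertion, embed the nilsystem in one whose group is connected and simply connected \cite{Le05a}, take a $k$th root of $u$, and multiply by a periodic sequence.

\paragraph{}
Map $\Z$ into the product of all pointed nilsystems $(G/\Gamma,u,z)$, one from each isomorphism class, by sending $n$ to the point with coordinates $u^nz$. Let $\Omega$ be the closure of the image. This is a compact Hausdorff space in which we regard $\Z$ as a dense subset. Its continuous real functions are the extensions of uniform limits of basic nilsequences. The map $n\mapsto n+1$ extends to a homeomorphism $\omega\mapsto\omega+1$ of $\Omega$. By Fact~\ref{fact:nil}(1), this homeomorphism is minimal and has a unique invariant probability measure $d\omega$, and
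\[ \int\psi(\omega)\,d\omega=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\psi(n)\qquad\text{for }\psi\in C(\Omega). \]
Here and below, measures on compact spaces are Radon measures.

\paragraph{}
By Fact~\ref{fact:nil}(3), the map $n\mapsto kn+h$ extends to a homeomorphism $\omega\mapsto k\omega+h$ from $\Omega$ onto a clopen set $k\Omega+h$. These maps compose as they do on $\Z$, and the sets $k\Omega+h$ with $0\leq h<k$ partition $\Omega$. Checking first on continuous functions, we have
\begin{equation}\label{eq:change}
\int F(k\omega+h)\,d\omega=k\int_{k\Omega+h}F(\omega)\,d\omega\qquad\text{for }F\in L^1(\Omega).
\end{equation}
In particular, we may substitute $k\omega+h$ into statements that hold almost everywhere.

\paragraph{}
A bounded sequence $v$ on $\Z$ is \emph{null} if the average of $|v|$ over an interval tends to $0$ as the length of the interval tends to infinity, uniformly in its position. The first part of the next theorem is due to Bergelson, Host and Kra \cite[Section 4]{BHK}, and rests on the structure theorem of Host and Kra \cite{HK05}. The second part originates in \cite{BHK}, and in this form is due to Leibman \cite{Le15}.

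\begin{theorem}\label{thm:BHK}
Let $S$ be an invertible ergodic measure preserving transformation of a probability space with measure $\sigma$. Let $F_0,\ldots,F_t$ be bounded real measurable functions, let $c_0,\ldots,c_t$ be distinct integers, and put $\Theta(n)=\int\prod_iF_i\circ S^{c_in}\,d\sigma$.
\begin{enumerate}
\item Suppose that some $F_i$ is orthogonal to $H\circ\pi$ for every measurable equivariant map $\pi$ to a nilsystem and every continuous $H$. Then $\Theta$ is null.
\item If the $F_i$ are indicator functions, then $\Theta-\psi$ is null for some $\psi\in C(\Omega)$.
\end{enumerate}
\end{theorem}

The probability space need not be standard, since one can pass to the factor generated by the $F_i$. We also use Szemer\'edi's theorem \cite{Sz}, in the form given by the averaging argument of Varnavides \cite{Va}.

\begin{theorem}\label{thm:Sz}
For $\delta>0$ and $l\in\N$ there is $c>0$ such that, for all large $N$, every subset of $[N]$ of size at least $\delta N$ contains at least $cN^2$ progressions $\alpha,\alpha+n,\ldots,\alpha+ln$ with $n\geq1$.
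\end{theorem}

We now come to the central definitions. Fix $r\in\N$, let $X=[r]^{\Z}$ be the space of $r$-colourings of $\Z$, and let $T$ be the shift, $(Tx)(n)=x(n+1)$. A \emph{shift system} $(Y,S)$ is a finite product $Y$ of copies of $X$, with a map $S$ that acts on each copy by some positive power of $T$. A \emph{coupling} of $(Y,S)$ is a probability measure on $Y\times\Omega$ that is invariant under
\[ (y,\omega)\mapsto(Sy,\omega+1). \]
We denote this map by $S$ as well. The couplings form a weak-$*$ compact convex set, whose extreme points are the ergodic couplings. Every coupling has marginal $d\omega$ on $\Omega$.

\paragraph{}
Given a coupling $\sigma$ and a measurable set $U\subseteq Y\times\Omega$, the \emph{shadow} of $U$ is the conditional probability $\overline U(\omega)=\sigma(U\mid\omega)$. This is a function from $\Omega$ to $[0,1]$, defined almost everywhere. The shadow of a set $V\subseteq Y$ means that of $V\times\Omega$. The next two lemmas allow us to dilate couplings and to glue them together.

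\begin{lemma}\label{lem:dilate}
Let $\rho$ be a coupling of $(Y,S)$, let $k\in\N$, and define $\rho^{[k]}$ by
\[ \int F\,d\rho^{[k]}=k\int_{Y\times k\Omega}F(y,\omega/k)\,d\rho. \]
Then $\rho\mapsto\rho^{[k]}$ is a bijection from the ergodic couplings of $(Y,S)$ to those of $(Y,S^k)$. If $V\subseteq Y$ has shadow $\overline V(\omega)$ under $\rho$, then it has shadow $\overline V(k\omega)$ under $\rho^{[k]}$.
\end{lemma}
\begin{proof}
The set $Y\times k\Omega$ has measure $1/k$ and is preserved by the $k$th power of $S$, so $\rho^{[k]}$ is a coupling of $(Y,S^k)$. Conversely, given a coupling of $(Y,S^k)$, average its images under the maps $(y,\omega)\mapsto(S^hy,k\omega+h)$, for $0\leq h<k$. The result is a coupling of $(Y,S)$. These two operations are affine and inverse to each other, so they preserve extreme points. The statement about shadows follows from \eqref{eq:change}.
\end{proof}

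\begin{lemma}\label{lem:glue}
Let $Y_0,Y_1,Y_2$ be shift systems, any of which may be a single point. Let $\rho_1$ and $\rho_2$ be ergodic couplings of $Y_0\times Y_1$ and $Y_0\times Y_2$ with the same marginal $\rho_0$ on $Y_0\times\Omega$. Then some ergodic coupling of $Y_0\times Y_1\times Y_2$ has both $\rho_1$ and $\rho_2$ as marginals.
\end{lemma}
\begin{proof}
For a clopen set $C_i\subseteq Y_i$, let $P_i(C_i)\in L^\infty(\rho_0)$ be its conditional probability under $\rho_i$, given the point of $Y_0\times\Omega$. The rule
\[ F\otimes1_{C_1}\otimes1_{C_2}\mapsto\int F\,P_1(C_1)P_2(C_2)\,d\rho_0,\qquad F\in C(Y_0\times\Omega), \]
extends linearly to a positive invariant functional on a dense subspace of the continuous functions. It therefore defines a coupling with the required marginals. Take an extreme point of the non-empty compact convex set of all couplings with these marginals. As $\rho_1$ and $\rho_2$ are extreme, this point is extreme among all couplings.
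\end{proof}

The reason for introducing $\Omega$ is that, in an ergodic coupling, it accounts for every nilsystem factor. This is a variant of a device of Host and Kra \cite{HK09}, who adjoined the nilfactors of a system to it as topological factors.

\begin{lemma}\label{lem:shadow}
Let $\sigma$ be an ergodic coupling of $(Y,S)$, let $U_0,\ldots,U_t\subseteq Y\times\Omega$ be measurable, and let $c_0,\ldots,c_t$ be distinct integers. Then the sequence
\[ n\mapsto\sigma\Big(\bigcap_{i}S^{-c_in}U_i\Big)-\int\prod_{i}\overline{U_i}(\omega+c_in)\,d\omega \]
is null.
\end{lemma}
\begin{proof}
Let $\pi$ be a measurable equivariant map from $Y\times\Omega$ to a nilsystem $(Z,u)$. We show that $\pi$ is almost everywhere a function of $\omega$. The law of $(\omega,\pi(y,\omega))$ is an ergodic measure on $\Omega\times Z$. Let $K$ be its support.

Project $K$ to $Z'\times Z$, where $Z'$ is the product of finitely many of the nilsystems defining $\Omega$. The image is the support of an ergodic measure on a compact metric space, so it is an orbit closure. By Fact~\ref{fact:nil}(1) it is minimal. The preimages of open sets under these projections form a base for the topology of $K$, so $K$ is minimal too.

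Since $K$ projects onto $\Omega$, it contains a point $(0,z)$. The map $n\mapsto u^nz$ extends to a continuous map $\phi:\Omega\to Z$. The graph of $\phi$ is closed and invariant and contains $(0,z)$, so it contains $K$. Hence $\pi(y,\omega)=\phi(\omega)$ almost everywhere.

It follows that each function $1_{U_i}(y,\omega)-\overline{U_i}(\omega)$ satisfies the hypothesis of Theorem~\ref{thm:BHK}(1). We may therefore replace the indicator functions by the shadows, one at a time, at the cost of a null sequence.
\end{proof}

\section{Lifting finite patterns to sumsets}\label{sec:lift}

The proof of Theorem~\ref{thm:lift} rests on two lemmas. The first is a recurrence statement for sets whose shadows, after dilation, all dominate one non-zero function. The second builds from the given colouring a coupling in which this domination holds automatically. We then choose the elements of $B$ by applying the first lemma repeatedly.

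\begin{lemma}\label{lem:recurrence}
Let $\sigma$ be an ergodic coupling of $(Y,S)$, let $L,q_1,\ldots,q_t$ be distinct positive integers, and let $U,W_1,\ldots,W_t\subseteq Y\times\Omega$ be measurable. Put $G(\omega)=\overline U(L\omega)$, and suppose that $\int G\,d\omega>0$ and
\[ \overline{W_i}(q_i\omega)\geq G(\omega)\quad\text{almost everywhere, for each }i\in[t]. \]
For $\alpha\in\Z$, define
\[ \Theta(\alpha)=\sigma\Big(U\cap\bigcap_{i=1}^tS^{-(q_i-L)\alpha}W_i\Big). \]
Then there is a continuous $\psi:\Omega\to[0,1]$ such that $\Theta-\psi$ is null and $\int G\psi\,d\omega>0$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:BHK}(2) gives a continuous $\psi$ with $\Theta-\psi$ null. This remains true when $\psi$ is truncated to $[0,1]$. By Lemma~\ref{lem:shadow}, $\psi$ also differs by a null sequence from
\[ \Psi(\alpha)=\int\overline U(\omega)\prod_{i=1}^t\overline{W_i}\big(\omega+(q_i-L)\alpha\big)\,d\omega. \]
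Put $D=q_1\cdots q_t$, $e_0=D$, and $e_i=LD/q_i$ for $i\in[t]$. Restrict the integral to points of the form $\omega=L(\alpha+D\omega')$. For these,
\[ \omega+(q_i-L)\alpha=q_i(\alpha+e_i\omega'), \]
so \eqref{eq:change} and the hypothesis give
\begin{equation}\label{eq:lower}
LD\,\Psi(\alpha)\geq\int\prod_{i=0}^tG(\alpha+e_i\omega)\,d\omega.
\end{equation}

Let $\delta=\int G\,d\omega$, let $E=e_0+\cdots+e_t$, and let $0<\varepsilon<\delta/2$. Choose a basic nilsequence $g$, with values in $[0,1]$, such that $\int|G-g|\,d\omega<\varepsilon$. By \eqref{eq:change}, replacing $G$ by $g$ changes the right side of \eqref{eq:lower} by at most $E\varepsilon$. Multiplying by $g(\alpha)$ and averaging over $\alpha$, we obtain
\[ LD\int g\psi\,d\omega=\lim_{N\to\infty}\frac{LD}{N}\sum_{\alpha=1}^Ng(\alpha)\Psi(\alpha)\geq I-E\varepsilon, \]
where
\[ I=\lim_{N\to\infty}\lim_{N'\to\infty}\frac1{NN'}\sum_{\alpha=1}^N\sum_{n=1}^{N'}g(\alpha)\prod_{i=0}^tg(\alpha+e_in). \]
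By Fact~\ref{fact:nil}(2), this limit exists and may be computed along $N'=N$.

The mean of $g$ exceeds $\delta/2$, so for large $N$ we have $g\geq\delta/4$ on at least $\delta N/4$ points of $[N]$. Applying Theorem~\ref{thm:Sz} to these points, with $l=E$, gives $I\geq c(\delta/4)^{t+2}$, where $c>0$ depends only on $\delta$ and $E$. Therefore
\[ \int G\psi\,d\omega\geq\frac{c(\delta/4)^{t+2}-E\varepsilon}{LD}-\varepsilon, \]
and this is positive when $\varepsilon$ is small.
\end{proof}

Now let $f$ be an $r$-colouring of $\N$, extended arbitrarily to a point of $X$, and let $M\in\N$. We use three shift systems. The first is $(X^M,\Delta)$, where $\Delta=T\times T^2\times\cdots\times T^M$. Let $\mathcal O\subseteq X^M\times\Omega$ be the closure of the set of points
\[ \xi_b=\big((T^bf,T^{2b}f,\ldots,T^{Mb}f),\,b\big),\qquad b\in\N. \]
A point of $\mathcal O$ records limits of $f$ as seen from $b,2b,\ldots,Mb$. The second system is $(X^M,T)$, with $T$ acting on every coordinate. The third is $(X^{M\times M},R)$. Its points are arrays $x=(x_{k,l})_{k,l\in[M]}$ of colourings, and $R$ applies $T^k$ to every entry in row $k$. We write
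\[ \mathrm{row}_k(x)=(x_{k,1},\ldots,x_{k,M}),\qquad \mathrm{diag}(x)=(x_{1,1},\ldots,x_{M,M}). \]
Note that $R$ acts on the diagonal as $\Delta$.

\begin{lemma}\label{lem:array}
There are ergodic couplings $\nu$ of $(X^M,\Delta)$, $\mu$ of $(X^M,T)$ and $\sigma$ of $(X^{M\times M},R)$ with the following properties.
\begin{enumerate}
\item The measure $\nu$ is supported on $\mathcal O$.
\item Under $\sigma$, the pair $(\mathrm{diag}(x),\omega)$ has law $\nu$.
\item Under $\sigma$, the pair $(\mathrm{row}_k(x),\omega)$ has law $\mu^{[k]}$, for each $k\in[M]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Delta\xi_b=\xi_{b+1}$, the compact set $\mathcal O$ is mapped into itself by $\Delta$. It therefore carries an ergodic invariant probability measure $\nu$. Let $\nu_k$ be the joint law, under $\nu$, of the $k$th coordinate and $\omega$. This is an ergodic coupling of $(X,T^k)$. By Lemma~\ref{lem:dilate}, we have $\nu_k=\mu_k^{[k]}$ for some ergodic coupling $\mu_k$ of $(X,T)$.

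Applying Lemma~\ref{lem:glue} repeatedly, with $Y_0$ a point, we find an ergodic coupling $\mu$ of $(X^M,T)$ whose marginals are $\mu_1,\ldots,\mu_M$. For each $k$, the measure $\mu^{[k]}$ is then an ergodic coupling of $(X^M,T^k)$, and its $k$th marginal is $\mu_k^{[k]}=\nu_k$.

To construct $\sigma$, begin with the law $\nu$ on the diagonal entries. For $k=1,\ldots,M$ in turn, use Lemma~\ref{lem:glue} to attach row $k$ with law $\mu^{[k]}$. The only entry of this row that is already present is $x_{k,k}$. Both measures give $(x_{k,k},\omega)$ the law $\nu_k$, so the lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $f$ be the given colouring, put $M=P(\mathcal A;r)$ and $L=M!$, and take $\nu,\mu,\sigma$ from Lemma~\ref{lem:array}.

Each $y\in X^M$ defines an $r$-colouring $l\mapsto y_l(0)$ of $[M]$, which is constant on some member of $\mathcal A$. There are finitely many possibilities for this member and its colour, and $X^M\times L^2\Omega$ has positive $\mu$-measure. Hence there are $A\in\mathcal A$, with $A\subseteq[M]$, and $j\in[r]$ such that the set
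\[ V=\{y\in X^M: y_l(0)=j\text{ for all }l\in A\} \]
satisfies $\mu(V\times L^2\Omega)>0$. Put $w=\max A$.

We shall choose positive multiples $b_1<b_2<\cdots$ of $L$. To keep track of partial sums, define finite sets $H_n(k)\subseteq\Z$, for $k\in A$, by $H_0(w)=\{0\}$, $H_0(k)=\emptyset$ for $k\neq w$, and
\begin{equation}\label{eq:H}
H_{n+1}(k)=\bigcup_{p\in A}\big(H_n(p)+(p-k)b_{n+1}\big).
\end{equation}
The term $p=k$ shows that $H_n(k)\subseteq H_{n+1}(k)$. Once $b_1,\ldots,b_n$ are chosen, we have the clopen sets
\begin{align*}
V_n(k)&=\{y\in X^M: y_l(h)=j\text{ for all }l\in A\text{ and }h\in H_n(k)\},\\
U_n&=\{(x,\omega):\omega\in L\Omega,\text{ and }\mathrm{row}_k(x)\in V_n(k)\text{ for all }k\in A\}.
\end{align*}
Since $wL$ divides $L^2$, Lemma~\ref{lem:array}(3) gives
\[ \sigma(U_0)=\mu^{[w]}(V\times L\Omega)=w\,\mu(V\times wL\Omega)>0. \]

\begin{claim}\label{claim:step}
If $\sigma(U_n)>0$, then there are infinitely many positive multiples $b_{n+1}$ of $L$ for which $\sigma(U_{n+1})>0$ and
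\begin{equation}\label{eq:colour}
f(h+kb_{n+1})=j\quad\text{for all }k\in A\text{ and }h\in H_n(k).
\end{equation}
\end{claim}
\begin{proof}
For each ordered pair of distinct $p,k\in A$, put
\[ q_{p,k}=Lp/k,\qquad W_{p,k}=\{(x,\omega):\mathrm{row}_k(x)\in V_n(p)\}. \]
The $q_{p,k}$ are positive integers different from $L$, and they are distinct because $A$ has distinct ratios. If $b_{n+1}=L\alpha$, then $R^{(q_{p,k}-L)\alpha}$ acts on row $k$ as $T^{(p-k)b_{n+1}}$. So \eqref{eq:H} says that
\begin{equation}\label{eq:next}
U_{n+1}=U_n\cap\bigcap_{p\neq k}R^{-(q_{p,k}-L)\alpha}W_{p,k}.
\end{equation}
Let $\Theta(\alpha)$ be the $\sigma$-measure of the right side of \eqref{eq:next}.

We check the hypotheses of Lemma~\ref{lem:recurrence}. Put $G(\omega)=\overline{U_n}(L\omega)$. The shadow of $U_n$ vanishes outside $L\Omega$, so $\int G\,d\omega=L\sigma(U_n)>0$. Let $v_p$ be the shadow of $V_n(p)$ under $\mu$. By Lemmas~\ref{lem:dilate} and~\ref{lem:array}(3), for every $l\in[M]$ the event $\mathrm{row}_l(x)\in V_n(p)$ has shadow $v_p(l\omega)$ under $\sigma$. For $l=k$ this event is $W_{p,k}$, and for $l=p$ it contains $U_n$. Hence, almost everywhere,
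\[ \overline{W_{p,k}}(q_{p,k}\omega)=v_p(kq_{p,k}\omega)=v_p(pL\omega)\geq G(\omega). \]
Lemma~\ref{lem:recurrence} now gives a continuous $\psi:\Omega\to[0,1]$ such that $\Theta-\psi$ is null and $\int G\psi\,d\omega>0$.

Next we return to the colouring $f$. Let
\[ C=\{y\in X^M: y_k(h)=j\text{ for all }k\in A\text{ and }h\in H_n(k)\}. \]
If $(x,\omega)\in U_n$, then $\mathrm{diag}(x)\in C$. By Lemma~\ref{lem:array}(2), the shadow of $C$ under $\nu$ is therefore at least $\overline{U_n}$. Define a continuous function $F$ on $X^M\times\Omega$ by setting $F(y,\omega)=\psi(\omega/L)$ on $C\times L\Omega$ and $F=0$ elsewhere. By \eqref{eq:change},
\[ \eta:=\int F\,d\nu\geq\frac1L\int G\psi\,d\omega>0. \]

For each $N$, the continuous function $N^{-1}\sum_{i=0}^{N-1}F\circ\Delta^i$ also has integral $\eta$. As $\nu$ is supported on $\mathcal O$, this function exceeds $\eta/2$ at one of the points $\xi_b$. Thus there is an interval $J_N\subseteq\N$ of length $N$ with $\sum_{b\in J_N}F(\xi_b)>\eta N/2$. Since $\Theta-\psi$ is null, it follows that
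\[ \sum_{b\in J_N:\ \xi_b\in C\times L\Omega}\Theta(b/L)\geq(\eta/2-o(1))N. \]
As $\Theta\leq1$, there are infinitely many $b\in\N$ with $\xi_b\in C\times L\Omega$ and $\Theta(b/L)>0$. Take $b_{n+1}$ to be any of them. The first condition says that $L\mid b_{n+1}$ and that \eqref{eq:colour} holds. The second says that $\sigma(U_{n+1})>0$.
\end{proof}

Applying Claim~\ref{claim:step} for $n=0,1,2,\ldots$, we obtain an infinite set $B=\{b_1<b_2<\cdots\}$ such that \eqref{eq:colour} holds for every $n$. Summation by parts writes any element of $\Sigma(A,B)$ as
\[ h+k_tb_{s_t},\qquad h=\sum_{i=1}^{t-1}(k_i-k_{i+1})b_{s_i}, \]
where $s_1<\cdots<s_t$, each $k_i$ lies in $A$, and $k_1=w$. Starting from $0\in H_0(w)$ and using \eqref{eq:H} once for each term of $h$, we find that $h\in H_{s_t-1}(k_t)$. By \eqref{eq:colour}, our element has colour $j$. All elements of $\Sigma(A,B)$ are positive, so this set is monochromatic in the original colouring.
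\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:classes}}\label{sec:main}

It remains to choose a suitable finite pattern to lift, and to construct the colourings for the converse. For numbers or variables $\ell_1,\ldots,\ell_d$ and a non-empty set $I\subseteq[d]$, write $\ell_I=\sum_{i\in I}\ell_i$.

\paragraph{}
\emph{Proof of Theorem~\ref{thm:main} and of the ``if'' direction of Theorem~\ref{thm:classes}.} Fix $d\geq2$ and $Q\in\N$. Let $\mathcal A$ be the collection of those sets $\{\ell_I:\emptyset\neq I\subseteq[d]\}$ which have distinct ratios, where $\ell_1<\cdots<\ell_d$ are positive integers and $Q\ell_1$ divides each of $\ell_2,\ldots,\ell_d$. We first show that $\mathcal A$ is partition regular.

Consider the polynomials $z_Iz_{J'}-z_{I'}z_J$ in variables $z_1,\ldots,z_d$, where $I,J,I',J'\subseteq[d]$ are non-empty, $I\neq J$ and $(I,J)\neq(I',J')$. By unique factorisation none of them is zero, so their product $\Pi$ is a non-zero polynomial. If $\Pi(\ell_1,\ldots,\ell_d)\neq0$, then the set of the $\ell_I$ has distinct ratios.

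Given a finite colouring, Hindman's theorem \cite{Hi74} provides an increasing sequence of positive integers all of whose non-empty finite sums of distinct terms have one colour. Choose $\ell_1,\ldots,\ell_d$ in turn, each a sum of distinct terms that come after all the terms already used. There are infinitely many choices for $\ell_1$. For $i\geq2$ there are infinitely many choices for $\ell_i$ that exceed $\ell_{i-1}$ and are divisible by $Q\ell_1$. Discarding finitely many choices at each step, we can keep $\Pi(\ell_1,\ldots,\ell_i,z_{i+1},\ldots,z_d)$ non-zero. This produces a monochromatic member of $\mathcal A$.

\paragraph{}
Now put $M=P(\mathcal A;r)$ and take any $r$-colouring. Theorem~\ref{thm:lift} gives a set $A\in\mathcal A$, generated by some $\ell_1,\ldots,\ell_d\leq M$, and an infinite set $B_0$ such that $\Sigma(A,B_0)$ is monochromatic. Let $c_1,\ldots,c_d\in B_0$, and let $b_1<\cdots<b_t$ be the distinct values among them. Put $k_s=\sum_{i:\,c_i\geq b_s}\ell_i$. Then each $k_s$ lies in $A$, we have $k_1=\max A$, and
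\[ \ell_1c_1+\cdots+\ell_dc_d=k_1b_1+k_2(b_2-b_1)+\cdots+k_t(b_t-b_{t-1}). \]
Hence $\ell_1B_0+\cdots+\ell_dB_0\subseteq\Sigma(A,B_0)$. Set $B=\ell_1B_0$ and $m_i=\ell_i/\ell_1$. Then $B+m_2B+\cdots+m_dB$ is monochromatic, $1<m_2<\cdots<m_d\leq M$, and $Q$ divides every $m_i$. \qed

\paragraph{}
\emph{Proof of the ``only if'' direction of Theorem~\ref{thm:classes}.} We use a version of Hindman's logarithmic colouring in which the base varies. Colourings that exclude infinitely many multipliers at once were given earlier by Li and Su \cite{LS}. Write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance from $\Z$.

Let $q\in\N$, and let $\theta:(\N,\cdot)\to(q^{-1}\Z)/\Z$ be a homomorphism. We construct a finite colouring such that, whenever $B$ is infinite and $B+m_2B+\cdots+m_dB$ is monochromatic,
\begin{equation}\label{eq:theta}
\theta(m_i)=\theta(m_i+1)=0\qquad\text{for }2\leq i\leq d.
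\end{equation}
The logarithms of the primes are linearly independent over $\mathbb Q$. By Kronecker's theorem, for each $s\in\N$ there is therefore a real number $\tau_s$ with
\[ \|\tau_s\log k-\theta(k)\|<1/s\qquad\text{for all }k\in[s]. \]
Choose integers $1=N_1<N_2<\cdots$ such that $N_s\geq sN_{s-1}$ and $N_s\geq s|\tau_{s+1}|$ for $s\geq2$. We colour $n$ by a pair $(f_0(n),f_1(n))$. If $N_s\leq n<N_{s+1}$, its two entries are given by
\[ f_{u\bmod 2}(n)=\big\lfloor 2q\{\tau_u\log n\}\big\rfloor,\qquad u\in\{s,s+1\}. \]

Suppose that $B+m_2B+\cdots+m_dB$ is monochromatic. Put $w=1+m_2+\cdots+m_d$, fix $a\in B$, and let $k$ be one of the numbers $m_i$ or $m_i+1$. For every $b\in B$ with $b>a$, the sumset contains
\[ n=b+(w-1)a\qquad\text{and}\qquad n'=kb+(w-k)a, \]
and $n\leq n'\leq wn$. Let $N_s\leq n<N_{s+1}$. When $b$ is large, both $n$ and $n'$ lie in $[N_s,N_{s+2})$, and on this interval $f_{(s+1)\bmod2}$ is computed from $\tau_{s+1}$. Hence $\|\tau_{s+1}\log(n'/n)\|<1/(2q)$. Moreover, $\log(n'/n)=\log k+O(1/n)$ and $|\tau_{s+1}|/n\leq1/s$. Letting $b\to\infty$ gives $\|\theta(k)\|\leq1/(2q)$, so $\theta(k)=0$. This proves \eqref{eq:theta}.

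\paragraph{}
Characters separate the points of a finite abelian group. So, for any homomorphism $\chi$ from $(\N,\cdot)$ to such a group, a product of finitely many of these colourings forces every $m_i$ and $m_i+1$ into the kernel of $\chi$. Let $v_p$ denote the $p$-adic valuation. For each prime $p\mid Q$, put $e=\max(2,v_p(Q))$ and
\[ \chi_p(n)=\big(v_p(n)\bmod e,\ \ n/p^{v_p(n)}\bmod p^2\big)\in\Z/e\Z\times(\Z/p^2\Z)^{\times}. \]
Suppose that $m$ and $m+1$ both lie in the kernel of $\chi_p$. If $p\nmid m$, then $m+1\equiv2\pmod{p^2}$. For odd $p$ this makes the second coordinate of $\chi_p(m+1)$ non-trivial, and for $p=2$ it makes the first coordinate non-trivial. Thus $p\mid m$, and $v_p(m)$ is a positive multiple of $e$.

Taking $\chi=(\chi_p)_{p\mid Q}$, we obtain a finite colouring in which $B+m_2B+\cdots+m_dB$, with $B$ infinite, can be monochromatic only if $Q$ divides every $m_i$. The collection in Theorem~\ref{thm:classes} is therefore not partition regular unless $Q$ divides every $a_i$. \qed

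\end{document}
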